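\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\title{Distribution of magic angles for generic potentials in the chiral model of twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\db}{\bar\partial}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\BM}{U_{\mathrm{BM}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
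\maketitle

\begin{abstract}
The chiral model of twisted bilayer graphene has $O(r^2)$ complex magic parameters of modulus at most $r$. We prove that this bound is sharp for generic potentials with all the symmetries of the model. Almost every smooth potential $U$ satisfies a Weyl law: the counting function is asymptotic to $\frac{r^2}{2\pi}\int|U(z)U(-z)|$, and the rescaled magic parameters equidistribute in the plane. Quadratic growth also holds for random real-analytic perturbations of the Bistritzer--MacDonald potential, although no non-zero real-analytic potential obeys the Weyl law exactly.
\end{abstract}

\section{Introduction}

The continuum model of Bistritzer and MacDonald \cite{BM} describes two sheets of graphene stacked with a small twist. It predicts that the lowest band is nearly flat at certain \emph{magic angles}. In the chiral limit introduced by Tarnopolsky, Kruchkov and Vishwanath \cite{TKV}, the band is exactly flat. Becker, Embree, Wittsten and Zworski \cite{BEWZ} showed that the corresponding values of the coupling $\alpha$, which is proportional to the inverse of the angle, are the inverses of the eigenvalues of a compact non-self-adjoint operator. It is therefore natural to let $\alpha$ be complex. The mathematical theory has since been developed in \cite{WL,BHZ1,BHZ2,BHZ3,DZZ,Zeng}, among other works, and is surveyed in \cite{Zw}.

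This paper is about the number of complex magic parameters in a disc of large radius $r$. Weyl's inequalities bound it by $O(r^2)$. As usual for non-self-adjoint operators, lower bounds are harder. They are among the open problems listed by Zworski \cite{Zw}, who also asks whether plurisubharmonic methods give results for generic potentials. We answer this question and determine the exact asymptotics for almost every potential. We first describe the model.

\subsection{The chiral model}

Let $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z+\omega\mathbb Z$, $K=4\pi/3$ and $\langle z,w\rangle=\re(z\bar w)$. The character $\chi(\gamma)=e^{i\langle\gamma,K\rangle}$ of $\Lambda$ has order three and satisfies $\chi(\omega\gamma)=\chi(\bar\gamma)=\chi(\gamma)$. A \emph{potential} is a function $U\in C^\infty(\C)$ such that
\begin{equation}\label{eq:sym}
U(z+\gamma)=\chi(\gamma)U(z)\ \ (\gamma\in\Lambda),\qquad U(\omega z)=\omega U(z),\qquad \overline{U(\bar z)}=-U(-z).
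\end{equation}
Potentials form a real vector space $\U$. Its complexification $\U_\C$ is defined by the first two conditions. The main example is
\[
\BM(z)=-iK\sum_{\ell=0}^2\omega^\ell e^{i\langle z,\omega^\ell K\rangle}.
\]
Put $\rho(\gamma)=\diag(\overline{\chi(\gamma)},\chi(\gamma))$, and let $L^2_0$ be the space of $u\in L^2_{\mathrm{loc}}(\C;\C^2)$ with $u(z+\gamma)=\rho(\gamma)u(z)$. Writing $\partial=\partial_z$ and $\db=\partial_{\bar z}$, the operator of the chiral model is
\[
D(\alpha)=-2i(\db+\alpha A_U),\qquad A_U(z)=\frac i2\begin{pmatrix}0&U(z)\\U(-z)&0\end{pmatrix}.
\]
A number $\alpha\in\C$ is \emph{magic} if $D(\alpha)$ has a non-trivial kernel in $L^2_0$. This is equivalent to the existence of a flat band at zero energy \cite{BEWZ,BHZ2}. Since $\db$ is invertible on $L^2_0$, it also means that $-1/\alpha$ is an eigenvalue of the compact operator $T_U=\db^{-1}A_U$. The multiplicity of $\alpha$ is the algebraic multiplicity of this eigenvalue. We let $N_U(r)$ be the number of magic parameters with $|\alpha|\le r$, counted with multiplicity.

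Becker, Humbert and Zworski \cite{BHZ1} deduced from trace formulas that $N_U(r)\to\infty$ for $\BM$ and for a class of other trigonometric polynomials. Further trace formulas are proved in \cite{BHZ3,Zeng}. We are not aware of a potential for which quadratic growth has been established.

\subsection{Main results}

Integrals with no indicated domain are over $\C/\Lambda$, with respect to Lebesgue measure. We set
\[
\kappa(U)=\frac1{2\pi}\int|U(z)U(-z)|.
\]
Our first result gives the upper bound an explicit constant.

\begin{thm}\label{thm:upper}
For every $U\in\U$,
\[
\int_0^r\frac{N_U(t)}t\,dt\le\frac{\kappa(U)}2r^2+O(r^{4/3})\qquad\text{as }r\to\infty.
\]
\end{thm}

To say that this bound is almost always attained, we need a measure. Choose an orthonormal basis $(e_j)_{j\ge1}$ of the $L^2$ closure of $\U_\C$ such that $e_j\in\U$ and $-\Delta e_j=\mu_j^2e_j$, with $0<\mu_1\le\mu_2\le\cdots$. Then $e_1$ is a multiple of $\BM$. Fix $U_0\in\U$ and numbers $\sigma_j>0$ with $\sigma_j=O(\mu_j^{-n})$ for all $n$. We consider the random potential
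\begin{equation}\label{eq:random}
U=U_0+\sum_{j\ge1}\sigma_jt_je_j\in\U,
\end{equation}
where the $t_j$ are independent and uniform on $[-1,1]$. The width of analyticity of the perturbation is measured by
\[
\delta=\limsup_{j\to\infty}\frac{\log(1/\sigma_j)}{\mu_j}.
\]
For example, $\delta=0$ when $\sigma_j=\epsilon\exp(-\mu_j^{1/s})$ with $s>1$ and $\epsilon>0$. The following is our main result.

\begin{thm}\label{thm:weyl}
Let $U_0\in\U$ be arbitrary and assume that $\delta=0$. Almost surely, $\kappa(U)>0$ and
\begin{equation}\label{eq:weyl}
N_U(r)=\kappa(U)r^2+o(r^2)\qquad\text{as }r\to\infty.
\end{equation}
Moreover, almost surely, for every $\phi\in C_c(\C)$,
\begin{equation}\label{eq:equi}
\lim_{r\to\infty}\frac1{r^2}\sum_{\alpha\text{ magic}}\phi(\alpha/r)=\frac{\kappa(U)}\pi\int_\C\phi,
\end{equation}
where the sum is taken with multiplicities.
\end{thm}

\begin{remark}
Since $U_0$ is arbitrary, \eqref{eq:weyl} holds on a prevalent, and in particular dense, subset of $\U$. The growth does not come from large multiplicities. For any choice of the $\sigma_j$, these are almost surely at most $6$ (Proposition \ref{prop:mult}).
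\end{remark}

A weaker form of \eqref{eq:weyl} survives in the real-analytic category.

\begin{thm}\label{thm:analytic}
For every $\eta>0$ there is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$ and $\epsilon>0$ is small enough, depending on $\delta$, then the real-analytic potential $U=\BM+\epsilon\sum_je^{-\delta\mu_j}t_je_j$ almost surely satisfies $\kappa(U)>0$ and
\[
(1-\eta)\kappa(U)r^2\le N_U(r)\le(1+\eta)\kappa(U)r^2\qquad\text{for all large }r.
\]
\end{thm}

If we ask only for the sharpness of the bound $O(r^2)$, one parameter suffices, and the exceptional set is much smaller.

\begin{thm}\label{thm:line}
There is a real-analytic $W\in\U$ such that, for every $U\in\U$,
\[
\limsup_{r\to\infty}\frac{N_{U+tW}(r)}{r^2}>0
\]
for all $t\in\R$ outside a set of Hausdorff dimension zero.
\end{thm}

The last theorem shows that Theorem \ref{thm:weyl} needs both the randomness and the condition $\delta=0$.

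\begin{thm}\label{thm:limits}
\begin{enumerate}[label=(\roman*)]
\item There is $U\in\U$ with $\kappa(U)>0$ and no magic parameter.
\item If $U\in\U$ is real-analytic and non-zero, then
\[
\limsup_{r\to\infty}\frac2{r^2}\int_0^r\frac{N_U(t)}t\,dt<\kappa(U).
\]
In particular, \eqref{eq:weyl} fails for $\BM$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not prove a quadratic lower bound for $\BM$ itself: the value $t=0$ could be exceptional in Theorem \ref{thm:line}. Our results also give no lower bound on the number of real magic parameters.
\end{remark}

Our starting point is the strategy of J\'ez\'equel \cite{Jez} for Ruelle resonances of real-analytic Anosov diffeomorphisms. It builds on work of Bandtlow and Naud \cite{BN} and of Christiansen \cite{Ch}; see \cite{Cu} for a recent development in scattering theory. One writes the spectrum as the zero set of a determinant whose growth is controlled for \emph{complex} perturbations of the data. Potential theory then carries maximal growth from one example to most real data. Theorem \ref{thm:line} is deduced from Theorem \ref{thm:analytic} in this way.

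No example was available here, so we first use complex perturbations differently. The growth bound implies that, at most real data, the first two logarithmic derivatives of the determinant are not large. The main new step, Proposition \ref{prop:hessian}, shows that these derivatives control the gauge transformation that conjugates $D(\alpha)$ to $D(0)$. A concavity inequality then forces the determinant to be close to its upper bound. That inequality is a special case of the theory of determinants of Cauchy--Riemann operators of Polyakov and Wiegmann \cite{PW}, Quillen \cite{Qu} and Donaldson \cite{Do}. We prove it directly.

Theorem \ref{thm:weyl} is related to the probabilistic Weyl laws of Hager \cite{Ha}, Sj\"ostrand \cite{Sj} and Bordeaux Montrieux and Sj\"ostrand \cite{BS}. The use of a transposition symmetry to make multiplicative perturbations effective appears in \cite{Sj}. These results do not cover our setting, where a single function subject to \eqref{eq:sym} is perturbed and multiplies the spectral parameter. Becker, Oltman and Vogel \cite{BOV} applied Sj\"ostrand's method to the chiral model. Their perturbations break the symmetries and destroy the flat bands, and they count eigenvalues at a fixed twisting angle.

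\subsection{Structure of the paper}

In \S\ref{sec:gen} we introduce the determinant and compute its derivatives. In \S\ref{sec:size} we bound it from above and below; this section is deterministic and contains the main argument. Theorems \ref{thm:upper} to \ref{thm:limits} are deduced in \S\ref{sec:cons}. Appendix \ref{app:mult} deals with multiplicities.

\section{Generalities}\label{sec:gen}

We describe in \S\ref{sub:frames} how $D(\alpha)$ is trivialized when $\alpha$ is not magic. The determinant is defined in \S\ref{sub:det}, and \S\ref{sub:log} recalls a classical estimate on logarithmic derivatives.

\subsection{Frames}\label{sub:frames}

All our functions are defined on the torus $\T=\C/3\Lambda$. A function has \emph{type} $\omega^\ell$ if $f(\omega z)=\omega^\ell f(z)$. Functions of type $\omega$ have mean zero on $\T$, and $\db^{-1}$ sends them to functions of type $1$. On functions of mean zero we define the Beurling transform $\B=\partial\db^{-1}$. It is bounded on $L^2$, symmetric for the bilinear pairing, and commutes with $z\mapsto-z$. It is the principal value convolution on $\T$ with $-\wp/\pi$, where $\wp$ is the Weierstrass function of $3\Lambda$.

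We write $S$ for $\db^{-1}$ acting on $L^2_0$. It belongs to the Schatten class of order $3$. We have $Su(x)=\int S(x-y)u(y)\,dy$, where $S(z)=\diag(S_1(z),S_2(z))$ is the unique meromorphic matrix with $S(z+\gamma)=\rho(\gamma)S(z)$ whose poles are simple, lie on $\Lambda$, and have residue $I/\pi$ at $0$. By uniqueness it has type $\bar\omega$, so
\begin{equation}\label{eq:S}
S(z)=\frac I{\pi z}+O(|z|).
\end{equation}

We need a class of operators stable under gauge transformations. Call a matrix-valued function $X$ \emph{equivariant} if $X(z+\gamma)=\rho(\gamma)X(z)\rho(\gamma)^{-1}$. Let $\mathfrak A$ be the space of smooth equivariant maps $\C\to\mathfrak{sl}_2(\C)$ of type $\omega$. Let $\mathcal G$ be the group of smooth equivariant maps $\C\to\mathrm{SL}_2(\C)$ of type $1$. We have $A_V\in\mathfrak A$ for $V\in\U_\C$. The group $\mathcal G$ acts on $\mathfrak A$ by
\[
\db+A^g=g(\db+A)g^{-1},\qquad A^g=gAg^{-1}-(\db g)g^{-1}.
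\]

\begin{definition}
We call $A\in\mathfrak A$ \emph{regular} if $\db+A$ has trivial kernel in $L^2_0$. A \emph{frame} of $A$ is an element $\Psi\in\mathcal G$ with $\db\Psi+A\Psi=0$, that is, with $A=0^\Psi$.
\end{definition}

The next lemma restates the Wronskian criterion of \cite{TKV,BEWZ}. The columns of $\Psi$ are the protected states of these papers.

\begin{lemma}\label{lem:frame}
An element $A\in\mathfrak A$ is regular if and only if it has a frame. The frame is unique up to right multiplication by a constant diagonal matrix, and it can be joined to $I$ by a piecewise smooth path in $\mathcal G$.
\end{lemma}

\begin{proof}
If $\Psi$ is a frame, then $\db+A=\Psi\db\Psi^{-1}$ is injective. If $\Psi'$ is another frame, then $\Psi^{-1}\Psi'$ is holomorphic on $\T$ and equivariant, hence constant and diagonal.

Now let $A$ be regular. Consider $\db+A$ on vector-valued functions with $u(z+\gamma)=\chi(\gamma)\rho(\gamma)u(z)$, as a map from $H^1$ functions of type $1$ to $L^2$ functions of type $\omega$. For $A=0$ it is onto, and its kernel is spanned by $(1,0)$. Its index is therefore $1$, and it has a non-zero smooth null vector $u$. Replacing the factor $\chi$ by $\bar\chi$, we obtain a second null vector $v$.

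As $\tr A=0$, the function $\det(u,v)$ is holomorphic, hence constant. The point $z_*=(\omega-1)^{-1}$ satisfies $\omega z_*=z_*+1$, so the symmetries force $u_2(z_*)=v_1(z_*)=0$. If $\det(u,v)=0$, then $u$ or $v$ vanishes at $z_*$. In that case $S_1(z-z_*)u(z)$ or $S_2(z-z_*)v(z)$ is a bounded non-zero element of $L^2_0$. It is annihilated by $\db+A$ off a discrete set, hence everywhere, which contradicts regularity. So a multiple of $(u,v)$ is a frame.

Let $W\in\mathfrak A$ and $X=\Psi^{-1}W\Psi$. For small $s\in\C$, the Neumann series
\begin{equation}\label{eq:neumann}
\Theta_s=(1+s\db^{-1}X)^{-1}I=I-s\,\db^{-1}X+O(s^2)
\end{equation}
is equivariant, has type $1$, and solves $(\db+sX)\Theta_s=0$. By ellipticity it is holomorphic in $s$ with values in $C^\infty$. Its determinant does not depend on $z$, and $\Psi\Theta_s(\det\Theta_s)^{-1/2}$ is a frame of $A+sW$.

Finally, $\zeta A$ is regular for all $\zeta$ outside a discrete set. By \eqref{eq:neumann} we can continue the frame $I$ along a path from $\zeta=0$ to $\zeta=1$. The last assertion follows because the diagonal subgroup of $\mathrm{SL}_2(\C)$ is connected.
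\end{proof}

For regular $A$, the matrix $J=(\partial\Psi)\Psi^{-1}$ does not depend on the frame. The identity $\db\partial\Psi=\partial\db\Psi$ reads
\begin{equation}\label{eq:flat}
\partial A+\db J+[A,J]=0.
\end{equation}

\subsection{A regularized determinant}\label{sub:det}

With $\det_3$ the regularized determinant of \cite[Chapter 9]{Si}, we set
\[
F(A)={\det}_3(1+SA)\exp\Big(-\frac1{2\pi}\int\tr(A\,\B A)\Big),\qquad\Phi(V)=F(A_V),
\]
for $A\in\mathfrak A$ and $V\in\U_\C$. These functions are entire on finite-dimensional subspaces, and $F(0)=1$. The zeros of $\alpha\mapsto\Phi(\alpha U)$ are the magic parameters, with their multiplicities. Conjugation by $\diag(1,-1)$ shows that $\Phi$ is even.

\begin{lemma}\label{lem:deriv}
Let $A$ be regular with frame $\Psi$, and let $W,W'\in\mathfrak A$. Then
\begin{align}
d\log F(A)[W]&=\frac1\pi\int\tr(JW),\label{eq:d1}\\
d^2\log F(A)[W,W']&=-\frac1\pi\int\tr\big(\Psi^{-1}W\Psi\,\B(\Psi^{-1}W'\Psi)\big).\label{eq:d2}
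\end{align}
If $g_t$ is a smooth path in $\mathcal G$, $A_t=A^{g_t}$ and $\xi=\dot g_tg_t^{-1}$, then
\begin{equation}\label{eq:gauge}
\frac d{dt}\log F(A_t)=-\frac1\pi\int\tr(\xi\,\partial A_t).
\end{equation}
\end{lemma}

\begin{proof}
Let $G=(\db+A)^{-1}=\Psi S\Psi^{-1}$. The derivative of $\log\det_3(1+SA)$ in the direction $W$ is the trace of $(G-S+SAS)W=(SA)^2GW$, which is a trace class operator. If $Y=\db^{-1}A$, then $SAS=YS-SY$. By \eqref{eq:S} and Taylor's formula, the kernels satisfy
\begin{align*}
\pi(G-S)(x,y)&=J(y)-\frac{\bar x-\bar y}{x-y}A(y)+O(|x-y|),\\
\pi(SAS)(x,y)&=\B A(y)+\frac{\bar x-\bar y}{x-y}A(y)+O(|x-y|).
\end{align*}
Their sum is continuous, so the trace equals $\pi^{-1}\int\tr((J+\B A)W)$. The exponential factor in $F$ removes the term $\B A$, and \eqref{eq:d1} follows.

By \eqref{eq:neumann}, the derivative of $J$ in the direction $W'$ is $-\Psi\,\B(\Psi^{-1}W'\Psi)\Psi^{-1}$. This gives \eqref{eq:d2}. For \eqref{eq:gauge}, insert
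\begin{equation}\label{eq:Adot}
\dot A_t=-\db\xi-[A_t,\xi]
\end{equation}
in \eqref{eq:d1}, integrate by parts and use \eqref{eq:flat}.
\end{proof}

\begin{remark}
As a check on the constants, expanding \eqref{eq:d1} in powers of $\alpha$ for $\BM$ gives the value $\sum\alpha^{-4}=8\pi/\sqrt3$ found in \cite{BEWZ}.
\end{remark}

\subsection{Logarithmic derivatives}\label{sub:log}

\begin{lemma}\label{lem:landau}
There is an absolute constant $C$ with the following property. Let $f$ be entire, with $f(0)\ne0$ and $|f(s)|\le e^L|f(0)|$ for $|s|\le12$, where $L\ge1$. Let $0<\eta<1$. Then
\[
|(\log f)'(s)|+|(\log f)''(s)|\le CL\eta^{-2}
\]
for all $s\in[-2,2]$ outside a set of length at most $CL\eta$.
\end{lemma}

\begin{proof}
By Jensen's formula, $f$ has $O(L)$ zeros $s_i$ with $|s_i|\le6$. By Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti}, the holomorphic function $f'/f-\sum(s-s_i)^{-1}$ is $O(L)$ for $|s|\le3$. Its derivative is then $O(L)$ for $|s|\le2$. It remains to discard the points within distance $\eta$ of some $s_i$.
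\end{proof}

\section{Size of the determinant}\label{sec:size}

We write $\partial_j$ for the derivative of a function on $\U_\C$ in the direction $e_j$. This section is devoted to the following estimate.

\begin{thm}\label{thm:size}
For every $B\ge1$ there is $C_B$ with the following property. Let $U\in\U$ satisfy $\n U_{C^2}\le B$. Let $r$ be large enough, depending on $U$, and let $|\alpha|\le r$.
\begin{enumerate}[label=(\roman*)]
\item We have $\log|\Phi(\alpha U)|\le\frac12\kappa(U)|\alpha|^2+C_Br^{4/3}$.
\item Assume also that $\int|U|^{-1/2}\le B$ and that $\alpha$ is not magic. Let $H\ge1$ satisfy
\[
|\partial_j\log\Phi(\alpha U)|\le H,\qquad|\partial_j\partial_k\log\Phi(\alpha U)|\le H\qquad\text{whenever }\mu_j,\mu_k\le C_Br.
\]
Then $\log|\Phi(\alpha U)|\ge\frac12\kappa(U)|\alpha|^2-C_Br^{4/3}-C_Br\log H$.
\end{enumerate}
\end{thm}

In \S\S\ref{sub:concave} and \ref{sub:gauge} we prove this with the size of the frame in place of $H$. In \S\ref{sub:hessian} we bound the frame in terms of $H$. For a matrix, $|\cdot|$ is the operator norm and $\n\cdot_\infty$ is its supremum over $\T$. We also write $\n A_2^2=\int\tr(A^*A)$.

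\subsection{A concavity inequality}\label{sub:concave}

For $A\in\mathfrak A$, define
\[
\mathcal M(A)=\log|F(A)|-\frac1{2\pi}\n A_2^2,\qquad\mathcal R(A)=\partial A+\db A^*+[A,A^*].
\]
The Hermitian matrix $\mathcal R(A)$ is the curvature of the unitary connection defined by $\db+A$.

\begin{lemma}\label{lem:concave}
For every $A\in\mathfrak A$ we have $\mathcal M(A)\le0$. If $\Psi$ is a frame of $A$, then
\[
\mathcal M(A)\ge-\frac2\pi\log\n\Psi_\infty\int|\mathcal R(A)|.
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is regular. Along a path $A_t$ as in Lemma \ref{lem:deriv}, formula \eqref{eq:Adot} and an integration by parts give
\[
\frac d{dt}\n{A_t}_2^2=2\re\int\tr\big(\xi(\db A_t^*+[A_t,A_t^*])\big).
\]
Together with \eqref{eq:gauge}, this yields
\begin{equation}\label{eq:Mdot}
\frac d{dt}\mathcal M(A_t)=-\frac1\pi\re\int\tr(\xi\,\mathcal R(A_t)).
\end{equation}
The right-hand side vanishes when $\xi$ is anti-Hermitian.

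Take the polar decomposition $\Psi=e^\xi k$, with $\xi$ Hermitian and $k$ unitary. Both factors belong to $\mathcal G$, and $|\xi|=\log|\Psi|$ because $\xi$ is traceless. By Lemma \ref{lem:frame}, $k$ is joined to $I$ by a path of unitary elements of $\mathcal G$. Hence $\mathcal M(0^k)=\mathcal M(0)=0$. Moreover $(0^k)^*=(\partial k)k^{-1}$, so $\mathcal R(0^k)=0$ by \eqref{eq:flat}.

Let $A_t=0^{e^{t\xi}k}$ and $f(t)=\mathcal M(A_t)$. Then $A_1=A$ and $f(0)=f'(0)=0$. Differentiating \eqref{eq:Mdot}, we get
\[
f''(t)=-\frac2\pi\re\int\tr\big(\xi(\db\dot A_t^*+[A_t,\dot A_t^*])\big)=-\frac2\pi\n{\dot A_t}_2^2\le0.
\]
Thus $f'(1)\le f(1)\le0$, and \eqref{eq:Mdot} gives the required bound on $f'(1)$.
\end{proof}

In particular, there is an absolute constant $C$ such that
\begin{equation}\label{eq:crude}
\log|\Phi(V)|\le C\n V_{L^2}^2\qquad\text{for all }V\in\U_\C.
\end{equation}

\subsection{Choice of a gauge}\label{sub:gauge}

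The curvature of $\alpha A_U$ has size $|\alpha|^2$, because $A_U$ is not a normal matrix. A diagonal gauge transformation reduces it to size $|\alpha|$.

\begin{lemma}\label{lem:gauge}
Let $\n U_{C^2}\le B$, $r\ge2$ and $|\alpha|\le r$. Then the inequality of Theorem \ref{thm:size}(i) holds. If $\int|U|^{-1/2}\le B$ and $\Psi$ is a frame of $\alpha A_U$, then
\[
\log|\Phi(\alpha U)|\ge\tfrac12\kappa(U)|\alpha|^2-C_Br^{4/3}-C_Br\log\n\Psi_\infty.
\]
\end{lemma}

\begin{proof}
We may assume that $A=\alpha A_U$ is regular. All constants depend only on $B$. Put $U_\pm(z)=U(\pm z)$, $\tau=r^{-2/3}$ and
\begin{equation}\label{eq:g}
m_\pm=(|U_\pm|^2+\tau^2)^{1/2},\qquad\psi=\frac14\log\frac{m_-}{m_+},\qquad g=\diag(e^\psi,e^{-\psi})\in\mathcal G.
\end{equation}
Then
\[
A^g=\begin{pmatrix}-\db\psi&\frac{i\alpha}2V_+\\\frac{i\alpha}2V_-&\db\psi\end{pmatrix},\qquad V_\pm=U_\pm\Big(\frac{m_\mp}{m_\pm}\Big)^{1/2},
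\]
and
\begin{equation}\label{eq:Vpm}
|V_\pm|^2=m_+m_--\tau^2\frac{m_\mp}{m_\pm}=|U_+U_-|+O(\tau).
\end{equation}
Let $m_0=\min(m_+,m_-)\ge\tau$. We have $|\nabla\psi|\le Cm_0^{-1}$ and $|\nabla^2\psi|\le Cm_0^{-2}$.

Integrating \eqref{eq:gauge} along $\diag(e^{t\psi},e^{-t\psi})$ gives $\log|F(A^g)|=\log|F(A)|-\pi^{-1}\int|\db\psi|^2$. Since $r^2\tau=\tau^{-2}=r^{4/3}$, we obtain
\begin{equation}\label{eq:main}
\log|\Phi(\alpha U)|=\mathcal M(A^g)+\tfrac12\kappa(U)|\alpha|^2+O(r^{4/3}).
\end{equation}
The upper bound follows from $\mathcal M(A^g)\le0$.

For the lower bound, note that $|V_\pm|\le Cm_0^{1/2}$ and $|\nabla V_\pm|\le Cm_0^{-1/2}$. Also $\big||V_+|^2-|V_-|^2\big|\le C\tau^2m_0^{-1}$ by \eqref{eq:Vpm}. Therefore
\[
|\mathcal R(A^g)|\le C\big(m_0^{-2}+rm_0^{-1/2}+r^2\tau^2m_0^{-1}\big)\le Crm_0^{-1/2},
\]
and $\int|\mathcal R(A^g)|\le Cr$. Now apply Lemma \ref{lem:concave} to the frame $g\Psi$ of $A^g$. We conclude by \eqref{eq:main} and the bound $\log\n g_\infty\le C\log r$.
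\end{proof}

\subsection{Recovering the frame from the Hessian}\label{sub:hessian}

Fix $U\in\U$, let $|\alpha|\le r$ be non-magic, and put $A=\alpha A_U$. In this subsection constants may depend on $U$, but not on $\alpha$ or $r$.

Since $A(-z)=A(z)^t$, the map that replaces $\Psi(z)$ by $(\Psi(-z)^t)^{-1}$ preserves frames. It thus multiplies a given frame on the right by a constant diagonal matrix $d$. Replacing $\Psi$ by $\Psi d^{1/2}$, we get a frame fixed by this map. It has the form
\begin{equation}\label{eq:pq}
\Psi(z)=\begin{pmatrix}q(-z)&-p(-z)\\p(z)&q(z)\end{pmatrix}.
\end{equation}
Here $p$ and $q$ have type $1$, $q$ is $\Lambda$-periodic, and $p(z+\gamma)=\overline{\chi(\gamma)}p(z)$. We use this frame from now on and set
\[
m=\max_\T\,(|p|^2+|q|^2)^{1/2},\qquad\text{so that}\qquad m\le\n\Psi_\infty\le\sqrt2\,m.
\]
We expand functions on $\T$ as $f=\sum\hat f(k)e^{i\langle z,k\rangle}$ and write $\n f_{\mathcal W}=\sum|\hat f(k)|$. Put $b_0=\n{A_U}_{\mathcal W}$ and $b=4b_0+2$. Note that $b_0\le C\n U_{C^2}$ with an absolute constant.

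\begin{lemma}\label{lem:freq}
We have
\[
\sum_k(1+|k|)|\hat\Psi(k)|\le Cr^3m,\qquad\sum_{|k|>br}|k||\hat\Psi(k)|=O(r^{-\infty})m.
\]
\end{lemma}

\begin{proof}
The equation for $\Psi$ gives $|k||\hat\Psi(k)|=2|\widehat{A\Psi}(k)|$, so $\sum|k||\hat\Psi(k)|\le2b_0r\n\Psi_{\mathcal W}$. Hence the frequencies $|k|>4b_0r$ carry at most half of $\n\Psi_{\mathcal W}$, and $\n\Psi_{\mathcal W}\le Cr^2m$. This proves the first bound.

Let $h(R)=\sum_{|k|>R}|\hat\Psi(k)|$. As $U$ is smooth, the frequencies of $A$ above $\sqrt r$ contribute $O(r^{-\infty})$ to $\n A_{\mathcal W}$. Therefore
\begin{equation}\label{eq:tail}
Rh(R)\le\sum_{|k|>R}|k||\hat\Psi(k)|\le2b_0r\,h(R-\sqrt r)+O(r^{-\infty})m.
\end{equation}
For $R\ge4b_0r+\sqrt r$ this gives $h(R)\le\frac12h(R-\sqrt r)+O(r^{-\infty})m$. After $\lfloor\sqrt r\rfloor$ iterations, $h(4b_0r+r)=O(r^{-\infty})m$. The second bound follows from \eqref{eq:tail} with $R=br$.
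\end{proof}

We now write the derivatives of $\log\Phi$ at $\alpha U$ in terms of $p$ and $q$. From \eqref{eq:pq} we have $J(-z)=J(z)^t$ and
\begin{equation}\label{eq:wronsk}
q\,\partial p-p\,\partial q=J_{21},\qquad q\,\db p-p\,\db q=-A_{21}.
\end{equation}
Formula \eqref{eq:d1} gives $\partial_j\log\Phi=\frac i\pi\int e_jJ_{21}$. Since $\overline{J_{21}}\in\U_\C$, it follows that
\begin{equation}\label{eq:Jexp}
J_{21}=-i\pi\sum_j(\partial_j\log\Phi)\,\bar e_j.
\end{equation}

For the second derivative, let $E_{12}$ be the elementary matrix and put
\[
Z=\Psi^{-1}E_{12}\Psi=\begin{pmatrix}pq&q^2\\-p^2&-pq\end{pmatrix}.
\]
For $W\in\U_\C$ we have $(\Psi^{-1}A_W\Psi)(z)=\frac i2\big((WZ)(z)+(WZ)(-z)^t\big)$. So \eqref{eq:d2} gives, with an absolute constant $c_0\ne0$,
\begin{equation}\label{eq:hess}
\partial_j\partial_k\log\Phi=c_0\iint_{\T^2}e_j(x)e_k(y)\,\K^0(x,y)\,dx\,dy.
\end{equation}
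The integral is a principal value, and
\begin{align*}
\K^0(x,y)&=\wp(x+y)\tr\big(Z(x)Z(y)^t\big)+\wp(x-y)\tr\big(Z(x)Z(y)\big)\\
&=\wp(x+y)\big(p(x)p(y)+q(x)q(y)\big)^2-\wp(x-y)\big(p(x)q(y)-q(x)p(y)\big)^2.
\end{align*}
With $n_a=p^aq^{2-a}$ for $a=0,1,2$, we expand this as $\sum_{a,a'}n_a(x)n_{a'}(y)M^0_{aa'}(x,y)$. Each $M^0_{aa'}$ is a linear combination of $\wp(x+y)$ and $\wp(x-y)$, and $M^0_{00}=M^0_{22}=\wp(x+y)$.

The $e_j$ only detect a symmetrization of $\K^0$. Let $\Gamma$ be the group of the $27$ maps $s(z)=\omega^\ell z+\gamma$ of $\T$, with $\gamma\in\Lambda/3\Lambda$. For $W\in\U_\C$ we have $(Wn_a)\circ s=\theta_a(s)Wn_a$, where $\theta_a(s)=\omega^\ell\chi(\gamma)^{1-a}$. These three characters of $\Gamma$ are distinct. Define
\begin{align*}
M_{aa'}(x,y)&=27^{-2}\sum_{s,s'\in\Gamma}\theta_a(s)\theta_{a'}(s')M^0_{aa'}(sx,s'y),\\
\K(x,y)&=\sum_{a,a'}n_a(x)n_{a'}(y)M_{aa'}(x,y).
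\end{align*}
Then \eqref{eq:hess} holds with $\K$ in place of $\K^0$. In each variable, $\K$ has the translation and rotation symmetries of $\bar e_j$. Hence, as distributions,
\begin{equation}\label{eq:Kexp}
\K=c_1\sum_{j,k}(\partial_j\partial_k\log\Phi)\,\bar e_j\otimes\bar e_k,
\end{equation}
with $c_1$ an absolute constant. To remove the poles we use the real-analytic function
\[
\Pi(x,y)=\prod_{s\in\Gamma}\prod_\pm\big(1+|\wp(x\pm sy)|^2\big)^{-1}.
\]
Each $\Pi M_{aa'}$ is real-analytic on $\T^2$ and does not depend on $U$ or $\alpha$. The next lemma says that symmetrization does not destroy the information we need.

\begin{lemma}\label{lem:nondeg}
There are $\nu\in\mathbb N$ and $c>0$ with the following property. For every unit vector $(p_0,q_0)\in\C^2$ and every disc $\mathbb D\subset\T$ of radius $\epsilon\le c$, the function
\[
P=\sum_{a,a'}p_0^{a+a'}q_0^{4-a-a'}\,\Pi M_{aa'}
\]
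satisfies $\sup_{\mathbb D\times\mathbb D}|P|\ge c\,\epsilon^\nu$.
\end{lemma}

\begin{proof}
We first show that $M_{aa}\ne0$ for $a=0,2$. The term $\wp(sx+s'y)$ has a pole along $x+y=0$ exactly when $s(z)=\omega^\ell z+\gamma$ and $s'(z)=\omega^\ell z-\gamma$ for some $\ell$ and $\gamma$. For such a pair, $\theta_a(s)\theta_a(s')=\omega^{2\ell}$ and $\wp(sx+s'y)=\omega^{-2\ell}\wp(x+y)$. These poles therefore add up.

The $M_{aa'}$ transform under $\Gamma\times\Gamma$ by nine distinct characters, so the non-zero ones are linearly independent. Since $p_0^4$ and $q_0^4$ are not both zero, $P$ is not identically zero.

Being real-analytic, $P$ vanishes to finite order at every point. The unit sphere of $\C^2$ and $\T^2$ are compact. So there is $\nu$ such that the norm of the $\nu$-jet of $P$ is bounded below, uniformly in $(p_0,q_0)$ and in the point. The Taylor polynomial of order $\nu$ then has supremum at least $c'\epsilon^\nu$ on $\mathbb D\times\mathbb D$, while the remainder is $O(\epsilon^{\nu+1})$.
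\end{proof}

\begin{proposition}\label{prop:hessian}
Let $n=4\nu+7$ and let $r$ be large enough, depending on $U$. Suppose that $H\ge1$ bounds $|\partial_j\log\Phi(\alpha U)|$ and $|\partial_j\partial_k\log\Phi(\alpha U)|$ for all $\mu_j,\mu_k\le4br$. Then $m\le r^nH$.
\end{proposition}

\begin{proof}
Assume that $m>r^nH$. We compare a lower and an upper bound for $\n{\Pi\K}_\infty$. We use that there are $O(r^2)$ indices $j$ with $\mu_j\le4br$, and that $\n{e_j}_\infty=O(r)$ for them.

We begin with the lower bound. By Lemma \ref{lem:freq} and \eqref{eq:wronsk}, the frequencies of $J_{21}$ above $2br$ contribute $O(r^{-\infty})m^2$ to its supremum. By \eqref{eq:Jexp}, the other frequencies contribute $O(r^3H)$. Since $A_{21}=O(r)$, we deduce from \eqref{eq:wronsk} that
\begin{equation}\label{eq:slow}
|q\,dp-p\,dq|\le Cr^3H+O(r^{-\infty})m^2\le Cr^{3-n}m^2.
\end{equation}
Choose $z_0$ with $(p,q)(z_0)=m(p_0,q_0)$, where $(p_0,q_0)$ is a unit vector. Let $\mathbb D$ be the disc of centre $z_0$ and radius $r^{-4}$, and write
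\[
(p,q)=\lambda\,(p_0,q_0)+\lambda'\,(-\bar q_0,\bar p_0).
\]
By Lemma \ref{lem:freq}, $|\nabla(p,q)|\le Cr^3m$, so $|\lambda|\ge m/2$ on $\mathbb D$. We have $p\,dq-q\,dp=\lambda^2d(\lambda'/\lambda)$ and $\lambda'(z_0)=0$. Thus \eqref{eq:slow} gives $\lambda'/\lambda=O(r^{-n})$ on $\mathbb D$. Consequently
\[
\Pi\K(x,y)=\lambda(x)^2\lambda(y)^2\big(P(x,y)+O(r^{-n})\big)\qquad\text{on }\mathbb D\times\mathbb D.
\]
Since $n>4\nu$, Lemma \ref{lem:nondeg} yields
\begin{equation}\label{eq:low}
\n{\Pi\K}_\infty\ge C^{-1}r^{-4\nu}m^4.
\end{equation}

We turn to the upper bound. Let $Q_R$ be the set of pairs of frequencies that both have modulus at most $R$. The $\Pi M_{aa'}$ are fixed smooth functions. So, by Lemma \ref{lem:freq}, the moduli of the Fourier coefficients of $\Pi\K$ outside $Q_{3br}$ have sum $O(r^{-\infty})m^4$.

Each $M_{aa'}$ is the kernel of a bounded operator on $L^2(\T)$, so all Fourier coefficients of $\K$ are $O(m^4)$. By \eqref{eq:Kexp}, those in $Q_{4br}$ are $O(r^2H)$. Convolving with the rapidly decreasing coefficients of $\Pi$, we see that each coefficient of $\Pi\K$ in $Q_{3br}$ is $O(r^2H)+O(r^{-\infty})m^4$. There are $O(r^4)$ of them, so
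\[
\n{\Pi\K}_\infty\le Cr^6H+O(r^{-\infty})m^4.
\]
With \eqref{eq:low}, this gives $m^4\le Cr^{4\nu+6}H$. For large $r$, this contradicts $m^4\ge m>r^{4\nu+7}H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Part (i) is contained in Lemma \ref{lem:gauge}. For (ii), take $C_B\ge4b$. Proposition \ref{prop:hessian} gives $\log\n\Psi_\infty\le\log H+n\log r+1$, which we insert in Lemma \ref{lem:gauge}.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{First consequences}

We start with the statements that involve no genericity.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By Jensen's formula, $\int_0^rN_U(t)\,dt/t$ is the mean of $\log|\Phi(\alpha U)|$ over $|\alpha|=r$. Apply Theorem \ref{thm:size}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
(i) Let $\varphi_0\ne0$ be a smooth real radial function supported in $\{|z|<1/2\}$. Put $U(z)=\sum_\gamma\chi(\gamma)(\db\varphi_0)(z-\gamma)$. Then $U\in\U$, and $\kappa(U)>0$ because $U$ is odd on that disc. On the disc we have $A_U=(\db\varphi_0)Y$, with $Y=\frac i2\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$. The function $\exp(-\alpha\varphi_0Y)$ equals $I$ near the boundary of the disc. Extend it equivariantly to the translates of the disc, and by $I$ elsewhere. This is a frame of $\alpha A_U$, so no $\alpha$ is magic.

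(ii) The function $U_+U_-$ is real-analytic and periodic. It vanishes at $0$ but not identically, so it is not antiholomorphic. Choose a point $z_0$, with trivial stabilizer in $\Gamma$, at which $U_+U_-$ and $\partial(U_+U_-)$ are non-zero. Near $z_0$, the eigenvalues of $A_U$ are $\pm a$, where $a^2=-U_+U_-/4$ and $\partial a\ne0$.

We claim that there is a disc $\mathbb D$ around $z_0$ such that, for all large $|\alpha|$, there is a smooth traceless matrix $Q$ on $\mathbb D$ with
\begin{equation}\label{eq:Q}
\db Q+\alpha[A_U,Q]=0,\qquad Q=A_U/a+O(|\alpha|^{-1})\quad\text{in }C^1(\mathbb D).
\end{equation}
This is the usual local WKB construction. Extend $A_U$ to a holomorphic function of $(z,w)$ near $(z_0,\bar z_0)$, so that $\db$ becomes $\partial_w$. Replace $w$ by $\zeta=\int_{\bar z_0}^wa(z,w')\,dw'$, and work in a holomorphic eigenbasis of $A_U$. The line spanned by $(1,y)$ is preserved by $\partial_w+\alpha A_U$ if
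\[
\partial_\zeta y=2\alpha y+f_0+f_1y+f_2y^2,
\]
where the $f_i(z,\zeta)$ are holomorphic and do not depend on $\alpha$. Let $\zeta_*$ maximize $\re(\alpha\zeta)$ on $\{|\zeta|\le\epsilon\}$, and consider
\[
y(z,\zeta)=\int_{\zeta_*}^\zeta e^{2\alpha(\zeta-\zeta')}(f_0+f_1y+f_2y^2)(z,\zeta')\,d\zeta'.
\]
The exponential has modulus at most $1$ on the segment of integration. For small $\epsilon$, independent of $\alpha$, the contraction principle gives a holomorphic solution with $|y|\le1$. On a smaller polydisc, Cauchy's estimates and the differential equation show that $y$ and its derivatives are $O(|\alpha|^{-1})$. A second invariant line is built in the same way near the other eigenvector. We let $Q$ act by $1$ and $-1$ on these two lines and restrict to $w=\bar z$. This proves \eqref{eq:Q}.

Shrink $\mathbb D$ so that its images under $\Gamma$ are disjoint. Since $\partial a\ne0$, there is $\varphi\in C_c^\infty(\mathbb D)$ with $\int_{\mathbb D}|a-\db\varphi|^2<\int_{\mathbb D}|a|^2$. Let $\beta$ be the $\Gamma$-invariant function equal to $1-\db\varphi/a$ on $\mathbb D$ and to $1$ off the images of $\mathbb D$. Then
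\[
\kappa':=\frac1{2\pi}\int|\beta|^2|U_+U_-|<\kappa(U).
\]
Extend $g_t=\exp(t\alpha\varphi Q)$ to an element of $\mathcal G$ equal to $I$ off the images of $\mathbb D$, and put $A_t=(\alpha A_U)^{g_t}$. By \eqref{eq:Q}, we have $A_t=\alpha A_U-t\alpha(\db\varphi)Q$ on $\mathbb D$. Hence $A_1=\alpha\beta A_U+O(1)$. By \eqref{eq:gauge}, for non-magic $\alpha$,
\[
\log|\Phi(\alpha U)|=\log|F(A_1)|+\re(c\alpha^2)+O(|\alpha|),
\]
with $c$ independent of $\alpha$.

Now take $g$ as in \eqref{eq:g}, with $\tau>0$ fixed. By \eqref{eq:gauge}, Lemma \ref{lem:concave} and \eqref{eq:Vpm},
\[
\log|F(A_1)|\le\frac1{2\pi}\n{A_1^g}_2^2+O_\tau(|\alpha|)\le\Big(\frac{\kappa'}2+C\tau\Big)|\alpha|^2+O_\tau(|\alpha|).
\]
The term $\re(c\alpha^2)$ has mean zero on circles. By Jensen's formula, the upper limit in (ii) is at most $\kappa'+2C\tau$, and we let $\tau\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:weyl} and \ref{thm:analytic}}

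Both theorems are special cases of the following one.

\begin{thm}\label{thm:general}
For every $B\ge1$ there is $C_B'$ such that every random potential \eqref{eq:random} with $\delta\le1$ almost surely has the following property. If $\n U_{C^2}\le B$ and $\int|U|^{-1/2}\le B$, then
\[
\limsup_{r\to\infty}\Big|\frac{N_U(r)}{r^2}-\kappa(U)\Big|\le C_B'\sqrt\delta,
\]
and \eqref{eq:equi} holds when $\delta=0$.
\end{thm}

Let $r$ be a positive integer. We call $\alpha$ \emph{$r$-good} for $U$ if $\Phi(\alpha U)\ne0$ and
\[
\sigma_j|\partial_j\log\Phi(\alpha U)|\le r^{35},\qquad\sigma_j\sigma_k|\partial_j\partial_k\log\Phi(\alpha U)|\le r^{35}\qquad\text{whenever }\mu_j,\mu_k\le r^2.
\]
The next lemma is where complex perturbations of the potential are used.

\begin{lemma}\label{lem:good}
Almost surely, the proportion of the area of $\{|\alpha|\le r\}$ occupied by $r$-good points tends to $1$ as $r\to\infty$.
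\end{lemma}

\begin{proof}
Write $U_t$ for the potential \eqref{eq:random}, with $t\in\Omega=[-1,1]^{\mathbb N}$. These potentials are bounded in $L^2$. For every $t$, the subharmonic function $\log|\Phi(\alpha U_t)|$ vanishes at $0$, and it is at most $Cr^2$ on $\{|\alpha|\le r\}$ by \eqref{eq:crude}. The mean of its negative part over this disc is thus at most $Cr^2$. So the condition
\begin{equation}\label{eq:notsmall}
1\le|\alpha|\le r,\qquad\log|\Phi(\alpha U_t)|\ge-r^3
\end{equation}
fails only on a proportion $O(1/r)$ of the disc.

Let $v$ be a coordinate vector of $\R^{\mathbb N}$, or the sum of two distinct ones, involving only indices with $\mu_j\le r^2$. There are $O(r^8)$ such vectors. Fix $\alpha$ and put $f_t(s)=\Phi(\alpha U_{t+sv})$ for $s\in\C$. Let $\mathcal E(\alpha,v)$ be the set of $t\in\Omega$ that satisfy \eqref{eq:notsmall} and
\[
|(\log f_t)'(0)|+|(\log f_t)''(0)|>r^{34}.
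\]
Suppose that a line of direction $v$ contains a point $t\in\mathcal E(\alpha,v)$. The line meets $\Omega$ inside $t+[-2,2]v$. By \eqref{eq:crude}, Lemma \ref{lem:landau} applies to $f_t$ with $L=2r^3$ when $r$ is large. Taking $\eta=r^{-15}$, we see that the line meets $\mathcal E(\alpha,v)$ in a set of length $O(r^{-12})$. By Fubini's theorem, $\mathcal E(\alpha,v)$ has probability $O(r^{-12})$, uniformly in $\alpha$ and $v$.

Let $X_r(t)$ be the proportion of $\alpha$ in the disc for which $t\in\bigcup_v\mathcal E(\alpha,v)$. Its expectation is $O(r^{-4})$, which is summable in $r$. Hence $X_r\to0$ almost surely. If \eqref{eq:notsmall} holds and $t\notin\bigcup_v\mathcal E(\alpha,v)$, then $\alpha$ is $r$-good, by polarization and because $|\alpha|\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $U$ satisfying the conclusion of Lemma \ref{lem:good} and the two bounds, and write $\kappa=\kappa(U)$. By the definition of $\delta$, Theorem \ref{thm:size}(ii) applies at $r$-good points of $\{|\alpha|\le r\}$ with $\log H\le2C_B\delta r+o(r)$. At these points,
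\begin{equation}\label{eq:final}
\log|\Phi(\alpha U)|\ge\frac\kappa2|\alpha|^2-2C_B^2\delta r^2-o(r^2).
\end{equation}

For real $R\ge1$ put $u_R(\zeta)=R^{-2}\log|\Phi(R\zeta U)|$. These subharmonic functions vanish at $0$ and are locally uniformly bounded above. They are therefore relatively compact in $L^1_{\mathrm{loc}}(\C)$. Let $u$ be a subharmonic limit along a sequence $R\to\infty$. Apply Theorem \ref{thm:size}(i), and \eqref{eq:final} with $r=\lceil sR\rceil$ for each rational $s>0$. We get
\begin{equation}\label{eq:sandwich}
\Big(\frac\kappa2-2C_B^2\delta\Big)|\zeta|^2\le u(\zeta)\le\frac\kappa2|\zeta|^2
\end{equation}
almost everywhere, and hence everywhere.

The measure $\Delta u_R/2\pi$ is $R^{-2}$ times the counting measure of the points $\alpha/R$, with $\alpha$ magic. If $\delta=0$, then \eqref{eq:sandwich} determines $u$, and \eqref{eq:equi} and \eqref{eq:weyl} follow.

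If $\delta>0$, let $I(s)$ be the mean of $u$ over $|\zeta|=e^s$. This function is convex. Its left and right derivatives at $0$ are the masses of the open and closed unit discs for $\Delta u/2\pi$. Compare them with the difference quotients of step $\pm\sqrt\delta$. By \eqref{eq:sandwich}, both masses are $\kappa+O_B(\sqrt\delta)$. Every limit point of $N_U(R)/R^2$ along our sequence lies between them, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:weyl} and \ref{thm:analytic}]
In suitable real affine coordinates, $\BM$ is a nowhere vanishing function times $1+e^{i\phi_1}+e^{i\phi_2}$. At a zero we have $\{e^{i\phi_1},e^{i\phi_2}\}=\{\omega,\bar\omega\}$, so the real differential of $\BM$ is invertible there. It follows that $\int|U|^{-1/2}$ is bounded, and $\kappa(U)$ is bounded below by a positive constant, on a $C^2$ neighbourhood of $\BM$. For given $\delta$ and small $\epsilon$, the potential of Theorem \ref{thm:analytic} always lies in this neighbourhood. So Theorem \ref{thm:analytic} follows from Theorem \ref{thm:general}.

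For Theorem \ref{thm:weyl}, integration in $t_1$ shows that the expectation of $|U(z)|^{-1/2}$ is at most $C|\sigma_1e_1(z)|^{-1/2}$. This function is integrable, since $e_1$ is a multiple of $\BM$. Thus $\int|U|^{-1/2}<\infty$ almost surely. In that case $U\ne0$ almost everywhere, and $\kappa(U)>0$. We conclude by applying Theorem \ref{thm:general} for every integer $B$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}

Now that we have an example, we can argue as in \cite{Ch,BN,Jez}. By Theorem \ref{thm:analytic}, there is a real-analytic $W\in\U$ with $\liminf N_W(r)/r^2>0$. Fix $U\in\U$ and put $V_s=W+sU$ for $s\in\C$. As $\Phi$ is even, there is a function $f_s(\zeta)=\sum_nc_n(s)\zeta^n$, entire in $(s,\zeta)$, such that
\[
f_s(\alpha^4)=\Phi(\alpha V_s)\Phi(i\alpha V_s).
\]
It has $N_{V_s}(r)/2$ zeros in $\{|\zeta|\le r^4\}$. By \eqref{eq:crude}, $\log|f_s(\zeta)|\le C(1+|s|^2)|\zeta|^{1/2}$. By Cauchy's estimates, the subharmonic functions
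\[
h_n(s)=\log n+\frac1{2n}\log|c_n(s)|
\]
are locally uniformly bounded above. Let $h=\limsup h_n$.

The type of $f_s$ with respect to the order $1/2$ is $2e^{h(s)-1}$. Since this order is not an integer, the type vanishes if and only if the number of zeros in $\{|\zeta|\le R\}$ is $o(R^{1/2})$; see \cite[Chapter I]{Le} for both facts. Hence $h(s)=-\infty$ if and only if $N_{V_s}(r)=o(r^2)$. In particular $h(0)>-\infty$.

By the Brelot--Cartan theorem \cite[\S3.4]{Ra}, the upper semicontinuous regularization $h^*$ is subharmonic and equals $h$ outside a polar set. As $h^*(0)>-\infty$, the Borel set $\{h=-\infty\}$ is polar, and so it has Hausdorff dimension zero. Finally, $N_{U+tW}(r)=N_{V_{1/t}}(|t|r)$ for $t\ne0$. \qed

\appendix

\section{Multiplicities}\label{app:mult}

We show here that Theorems \ref{thm:weyl} and \ref{thm:analytic} give quadratically many \emph{distinct} magic parameters. The argument is a standard one from perturbation theory; see \cite{BHZ3} for related results on generic simplicity.

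\begin{proposition}\label{prop:mult}
For the random potential \eqref{eq:random}, almost surely every magic parameter has multiplicity at most $6$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the closure of $\U_\C$ in the supremum norm. The span of the $e_j$ is dense in $\mathcal X$. The unitary operators
\[
\mathsf Cu(z)=u(\omega z),\qquad\mathsf Eu(z)=(-u_2(-z),u_1(-z))
\]
on $L^2_0$ commute with each other and with $T_V$ for all $V\in\mathcal X$. They satisfy $\mathsf C^3=1$ and $\mathsf E^2=-1$. Let $\mathcal H$ be one of their six joint eigenspaces, and put $d(\alpha,V)=\det_3(1+\alpha T_V|_{\mathcal H})$. It suffices to show that $d(\cdot,U)$ almost surely has only simple zeros.

Suppose that $d(\cdot,V_0)$ has a zero of order $l\ge2$ at $\alpha_0$. On a ball around $V_0$ in $\mathcal X$, the equation $\partial_\alpha^{l-1}d(\alpha,V)=0$ defines a holomorphic function $\alpha(V)$ close to $\alpha_0$. For $V$ in this ball, there is a zero of order $l$ near $\alpha_0$ exactly when the holomorphic functions $\phi_i(V)=(\partial_\alpha^id)(\alpha(V),V)$, $0\le i\le l-2$, all vanish.

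We claim that some $\phi_i$ is not identically zero. Otherwise $\lambda(V)=-1/\alpha(V)$ is an eigenvalue of $T_V|_{\mathcal H}$ of algebraic multiplicity $l$ throughout the ball. Its geometric multiplicity is minimal on an open set, in which we choose a trigonometric polynomial $V$. Every eigenvector at $V$ then extends holomorphically to nearby potentials.

Since $l\ge2$, there are a right eigenvector $u$ and a left eigenvector $\ell$, both non-zero, with $\ell(u)=0$. We extend $\ell$ by zero to the other five eigenspaces. Differentiating the eigenvalue equation in a direction $W\in\U_\C$ gives $\ell(T_Wu)=0$. The operator $\mathsf E$ conjugates $SW(z)E_{12}$ to $SW(-z)E_{21}$, so the two terms of $\ell(T_Wu)$ are equal. Hence $\ell(SWE_{12}u)=0$. This also holds if $W$ satisfies the first condition of \eqref{eq:sym} and has type $1$ or $\bar\omega$, because $SWE_{12}u$ then lies in another eigenspace of $\mathsf C$.

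Write $\ell(Sv)=\int(w_1v_1+w_2v_2)$. We have just shown that $w_1u_2=0$. The functions $u$ and $w$ solve the elliptic systems $\lambda\db u=A_Vu$ and $\lambda\db w=-A_V^tw$, so they are real-analytic. Thus $w_1=0$ or $u_2=0$. But $u$ and $\ell\circ S$ are eigenvectors of $\mathsf E$, which exchanges the two components. So $w=0$ or $u=0$, a contradiction. This proves the claim.

Let $\phi$ be a $\phi_i$ that is not identically zero. At each of its zeros, some iterated derivative of $\phi$ in the directions $e_j$ is non-zero. The zero set is therefore covered by countably many sets $\{\tilde\phi=0,\ \partial_j\tilde\phi\ne0\}$, where $\tilde\phi$ is $\phi$ or one of these derivatives. Such a set meets every line of direction $e_j$ in a countable set, so it has probability zero by Fubini's theorem. Since $\C\times\mathcal X$ is separable, for each $l$ countably many of the above neighbourhoods cover the zeros of order $l$. The proposition follows.
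\end{proof}

\end{document}
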